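\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ell}{\mathscr{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\FL}{FL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title{Tautological systems on homogeneous spaces:\\ a short proof of the Hodge module structure and the rank formula}
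\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent G\"orlach, Reichelt, Sevenheck, Steiner and Walther determined when the tautological system of a projective homogeneous space is non-zero, showed that it then underlies a mixed Hodge module, and computed its rank. We give a short proof of their theorem. It works directly with the generator and the relations of the system, and its main steps are the same for integral and non-integral parameters.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of \cite{GRSSW}, which describes the tautological systems of projective homogeneous spaces. Tautological systems extend the GKZ hypergeometric systems from tori to other algebraic groups. They appear in Hotta's notes \cite{Hot98}, and Lian, Song and Yau \cite{LSY} used them to study periods of hypersurfaces in flag varieties.

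For the anticanonical bundle, a formula for the rank was conjectured and proved in many cases by Bloch, Huang, Lian, Srinivas and Yau \cite{BHLSY}. Huang, Lian and Zhu \cite{HLZ} proved the conjecture in general. The theorem of \cite{GRSSW} covers all very ample bundles and adds a non-vanishing criterion, a functorial description, weights and irreducibility. Its homological methods were developed further in \cite{GS} and \cite{GRSW}, which treat duals and derived versions of these systems. There is an $\ell$-adic counterpart in \cite{Fu}.

Let $G$ be a connected linear algebraic group, not necessarily reductive, acting transitively on a projective variety $X$ of dimension $n\geq1$. Let $L\to X$ be a very ample $G$-equivariant line bundle with sheaf of sections $\Ell$. Put
\[
W:=H^0(X,\Ell),\qquad V:=W^\vee,\qquad N:=\dim V .
\]
The group $G':=\C^*\times G$ has Lie algebra $\fg'=\C\e\oplus\fg$. It acts on $V$ by a representation $\rho$ in which $\C^*$ acts by scaling. Let $\hat X\subseteq V$ be the cone over $X$ and $I\subseteq\C[V]$ its ideal. The line of $\hat X$ over $p\in X$ is $L_p^\vee$. Sending a non-zero vector of $L_p$ to its dual basis vector defines an embedding $\iota\colon L^*\hookrightarrow V$ of the complement of the zero section, with image $Y:=\hat X\setminus\{0\}$. We identify $L^*$ with $Y$.

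On a smooth $G'$-variety $T$, each $\xi\in\fg'$ defines a vector field $Z_T(\xi)$, which sends a function $\phi$ to $\frac{d}{dt}\phi(\exp(-t\xi)\,\cdot\,)|_{t=0}$. Choose dual coordinates $x_1,\dots,x_N$ on $V$ and $\lambda_1,\dots,\lambda_N$ on $W$. Then $Z_V(\e)=-E$, where $E:=\sum x_i\partial_{x_i}$. Fix $b\in\C$, and define $\beta\colon\fg'\to\C$ by $\beta(\e)=b$ and $\beta|_\fg=0$.

\begin{dfn}\label{def:tau}
Put
\[
\hat\tau:=\cD_V\Big/\Big(\cD_VI+\sum_{\xi\in\fg'}\cD_V\big(Z_V(\xi)-\trace d\rho(\xi)+\beta(\xi)\big)\Big).
\]
The \textbf{tautological system} $\tau=\tau(\rho,\hat X,\beta)$ is the Fourier--Laplace transform $\FL^V(\hat\tau)$. This is the $\cD_W$-module with the same global sections as $\hat\tau$, on which $\lambda_i$ acts as $\partial_{x_i}$ and $\partial_{\lambda_i}$ acts as $-x_i$.
\end{dfn}

We call $b$ \textbf{admissible} if $b=\ell/k$ for integers $\ell$ and $k>0$ such that
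\begin{equation}\label{eq:adm}
\Ell^{\otimes\ell}\cong\omega_X^{\otimes(-k)}\quad\text{as $G$-equivariant line bundles.}
\end{equation}
For admissible $b$ there is a rank one connection $\cO^b_{L^*}$ on $L^*$ (Definition~\ref{def:Ob}), with local system of horizontal sections $\underline\C^b_{L^*}$. For $\lambda\in W$, let $U_\lambda\subseteq X$ be the set where $\lambda$ does not vanish, and let $\underline\C^b_\lambda$ be the pull-back of $\underline\C^b_{L^*}$ along $\lambda\colon U_\lambda\to L^*$.

\begin{thm}[{\cite[Theorem 1.2]{GRSSW}}]\label{thm:main}
Let $b\notin\Z_{\leq0}$. Then $\tau\neq0$ if and only if $b$ is admissible. In that case the following hold.
\begin{enumerate}
\item Suppose that $b\notin\Z$.
\begin{enumerate}
\item We have $\tau\cong\FL^V(\iota_+\cO^b_{L^*})\cong\FL^V(\iota_\dag\cO^b_{L^*})$, and $\cO^b_{L^*}$ underlies a pure complex Hodge module of weight $n+1$.
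\item The module $\tau$ is simple and underlies a pure complex Hodge module of weight $n+N$. Its monodromy representation on the complement of its singular locus is irreducible.
\item The holonomic rank of $\tau$ is $\dim H^n_c(U_\lambda,\underline\C^b_\lambda)$ for generic $\lambda$.
\end{enumerate}
\item Suppose that $b\in\Z_{>0}$. Then $\tau\cong\FL^V(H^0\iota_\dag\cO_{L^*})$. This module underlies a rational mixed Hodge module with weights in $\{n+N,\,n+N+1\}$, and its holonomic rank is $\dim H^n(U_\lambda,\C)$ for generic $\lambda$.
\end{enumerate}
\end{thm}

The overview statement in \cite{GRSSW} leaves two hypotheses implicit: the equivariance in \eqref{eq:adm}, and admissibility in the integral case. Both appear in the detailed version, \cite[Theorem 6.15]{GRSSW}. Corollary~\ref{cor:rank} below also recovers the fibres of $\tau$ at all points.

The proof has three steps. We describe each one together with its sources.

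The first step identifies $\tau$ with a twisted Gau\ss--Manin system. We divide by the Euler relation before the others. By the functional equation of the Gamma function, the quotient is a free module of rank one over the coordinate ring of the complement of the universal hyperplane section. Dividing by the remaining relations is then the definition of the direct image to $W$. For $\Ell=\omega_X^{-1}$ and $b=1$ this is the argument of \cite[Section 2, especially Lemma 2.6]{HLZ}, which starts from a presentation in \cite[Section 2]{BHLSY}; the underlying substitution goes back to Dwork and Katz \cite{Katz}. Other parameters are treated in \cite{HLZ} by a different method. We observe that the direct argument works for every $\Ell$ and every admissible $b\notin\Z_{\le0}$. It replaces the Fourier--Laplace transformations on vector bundles in \cite[Section 3]{GRSSW}.

The second step computes $\hat\tau$ away from the origin. We reduce to a cyclic right module on $Y$ as in \cite[Section 4.1]{GRSSW}. If this module is non-zero, one trace computation at one point shows that $b$ is admissible. If $b$ is admissible, we write the module down. This replaces the Lie algebroid arguments of \cite[Sections 4.2--4.4]{GRSSW}. A reduction to a stabilizer, by means of categories of twisted equivariant $\cD$-modules, is sketched in \cite[Remark 4.37]{GRSSW} and credited there to a referee.

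The third step, and the main simplification, recovers $\hat\tau$ from its restriction to $V\setminus\{0\}$. The generator and the relations of $\hat\tau$ have Euler eigenvalues that do not occur in modules supported at the origin. The generator therefore lifts through the adjunction morphism, which splits. Positivity of degrees is also the reason behind the vanishing of Lie algebra homology in \cite[Section 3]{HLZ} and \cite[Section 6.2]{GRSSW}, but the lifting argument needs none of the resolutions and spectral sequences used there. It resembles the projectivity of induced equivariant modules in \cite{LW}. That an equivariant approach is possible is stated without proof in \cite[Remark 6.14]{GRSSW}.

The weights then follow from Saito's theory, essentially as in \cite[Section 3.3]{GRSSW}. No result from the literature on tautological systems is assumed in what follows.

\medskip
\emph{Outline:} Section~\ref{sec:line} defines $\cO^b_{L^*}$ and records the Hodge theory we need. Sections~\ref{sec:FL}, \ref{sec:nonvan} and \ref{sec:coloc} carry out the three steps. Section~\ref{sec:final} deduces Theorem~\ref{thm:main}.

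\medskip
\emph{Notations:} Varieties and $\cD$-modules are algebraic over $\C$. On an affine variety we identify a module with its global sections. As in \cite{GRSSW}, $c_+$ is the direct image under a morphism $c$, and $c^+$ is the derived inverse image without shift. Their conjugates under holonomic duality are $c_\dag$ and $c^\dag$. A left $\cD_T$-module $\cF$ corresponds to the right module $\omega_T\otimes\cF$. On a vector space this is given by the transposition $Q\mapsto Q^\top$, the anti-automorphism that fixes functions and negates the partial derivatives. The divergence of $Z_V(\xi)$ is $-\trace d\rho(\xi)$, so
\begin{equation}\label{eq:transpose}
\big(Z_V(\xi)-\trace d\rho(\xi)+\beta(\xi)\big)^\top=-\big(Z_V(\xi)-\beta(\xi)\big).
\end{equation}
We use base change, the Riemann--Hilbert correspondence and the following standard facts \cite{HTT}.
\begin{itemize}
\item[(D1)] An $\cO$-coherent $\cD$-module is locally free.
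\item[(D2)] Direct image under a closed embedding is an exact equivalence onto the category of modules supported on the image (Kashiwara). In particular, a $\cD_V$-module supported at $0$ is a direct sum of copies of $\cD_V/\sum_i\cD_Vx_i$.
\item[(D3)] Let $j$ be an open embedding and $\cF$ a holonomic module. Then $j_\dag\cF$ has cohomology in degrees $\leq0$, and $j_+\cF$ in degrees $\geq0$. The functors $H^0j_\dag$ and $H^0j_+$ are left and right adjoint to $j^+$. Thus $H^0j_\dag\cF$ has no non-zero quotient, and $H^0j_+\cF$ no non-zero submodule, supported outside the open set. The functor $j^+$ sends a simple module to a simple module or to zero.
\end{itemize}

\section{Rank one connections and Hodge modules}\label{sec:line}

In this section we construct $\cO^b_{L^*}$ by taking a $k$-th root, in a form that makes its right module structure explicit.

Let $\cF$ be a line bundle on a smooth variety $T$, and let $\sigma$ be a nowhere vanishing section of $\cF^{\otimes k}$. There is a unique connection on $\cF$ that makes $\sigma$ horizontal: if $\epsilon$ is a local frame and $\sigma=h\epsilon^k$, then
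\begin{equation}\label{eq:conn}
\nabla\epsilon=-\frac1k\,\frac{dh}{h}\otimes\epsilon .
\end{equation}
This connection becomes trivial on the finite \'etale cover given by the $k$-th roots of $\sigma$. It is therefore flat and regular, with finite monodromy.

\begin{dfn}\label{def:Ob}
Let $b=\ell/k$ be admissible, and fix an isomorphism \eqref{eq:adm}. Let $\pi\colon L^*\to X$ be the projection and $\mathbf v$ the tautological section of $\pi^*\Ell$. We define $\cO^b_{L^*}$ to be $\pi^*\omega_X^{-1}$ with the connection that makes $\mathbf v^\ell$ horizontal.
\end{dfn}

On a fibre of $\pi$ with linear coordinate $s$ we have $h=\mathrm{const}\cdot s^\ell$. The restriction of $\cO^b_{L^*}$ to this fibre is thus $\cD_{\C^*}/\cD_{\C^*}(s\partial_s+b)$, and the monodromy around the zero section is $\exp(2\pi\sqrt{-1}\,b)$. Since $X$ is simply connected, a loop in a fibre generates $\pi_1(L^*)$. Hence $\cO^b_{L^*}$ does not depend on the choices, is trivial for $b\in\Z$, and is the module of the same name in \cite[Section 2]{GRSSW}.

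\begin{lem}\label{lem:right}
Let $\sigma$ be a nowhere vanishing section of $\omega_T^{\otimes(-k)}$, and let $\cF=\omega_T^{-1}$ carry the connection \eqref{eq:conn}. Then a vector field $\theta$ acts on the right $\cD_T$-module $\omega_T\otimes\cF=\cO_T$ by
\[
\phi\cdot\theta=-\theta(\phi)+\frac1k\,\frac{\Lie_\theta\sigma}{\sigma}\,\phi .
\]
\end{lem}

\begin{proof}
Let $\alpha$ be a local frame of $\omega_T$, and write $\sigma=h\alpha^{-k}$. Then $\phi$ corresponds to $\phi\alpha\otimes\alpha^{-1}$, and
\[
\phi\cdot\theta=-\Lie_\theta(\phi\alpha)\otimes\alpha^{-1}-\phi\alpha\otimes\nabla_\theta\alpha^{-1}
=-\theta(\phi)+\frac1k\Big(\frac{\theta(h)}{h}-k\,\frac{\Lie_\theta\alpha}{\alpha}\Big)\phi .
\]
The expression in parentheses is $\Lie_\theta\sigma/\sigma$.
\end{proof}

As in \cite{GRSSW}, complex Hodge modules are direct summands of real ones \cite[Definition 3.2.1]{DS}. A regular rank one connection on $T$ with finite monodromy is a direct summand of the direct image of $\cO$ under a finite \'etale cover. It therefore underlies a pure complex Hodge module of weight $\dim T$. For $\cO^b_{L^*}$ this weight is $n+1$.

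We need two results of Saito. The functors $c_\dag$ and $c_+$ lift to functors $c_!$ and $c_*$ on mixed Hodge modules, where $c_!$ does not raise weights and $c_*$ does not lower them \cite[Section 4]{Sai90}. If $q$ is projective, then $H^0q_*$ sends pure Hodge modules of weight $w$ to pure Hodge modules of weight $w$ \cite[Th\'eor\`eme 1]{Sai88}.

\begin{lem}\label{lem:hodge}
Let $q\colon T\to T'$ be a projective morphism of smooth varieties, and put $d:=\dim T$. Let $H\subset T$ be a smooth irreducible divisor, and let $c\colon T\setminus H\to T'$ be the restriction of $q$.
\begin{enumerate}
\item Let $\cF$ be a regular rank one connection on $T\setminus H$ with finite monodromy. Assume that its monodromy around $H$ is non-trivial. Then $c_\dag\cF\cong c_+\cF$, and $H^0c_+\cF$ underlies a pure complex Hodge module of weight $d$.
\item The module $H^0c_+\cO_{T\setminus H}$ underlies a rational mixed Hodge module with weights in $\{d,d+1\}$.
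\end{enumerate}
\end{lem}

\begin{proof}
Let $u\colon T\setminus H\hookrightarrow T$ be the inclusion.

1. A non-trivial rank one local system on a punctured disc has no cohomology. Hence the canonical map $u_\dag\cF\to u_+\cF$ is an isomorphism, and this module is pure of weight $d$. Now apply $q_\dag=q_+$.

2. The residue sequence
\[
0\longrightarrow\Q_T[d]\longrightarrow u_*\Q_{T\setminus H}[d]\longrightarrow\Q_H(-1)[d-1]\longrightarrow0
\]
is an exact sequence of mixed Hodge modules. Its outer terms are pure of weights $d$ and $d+1$. Apply $H^0q_*$, which preserves exactness in the middle.
\end{proof}

\section{Fourier--Laplace transformation and the Gamma function}\label{sec:FL}

Here we express $\tau$ as a direct image. Put $R:=\C[\hat X][\lambda_1,\dots,\lambda_N]$. This is a domain, which we grade by the degree in the variables $x_i$. The element $f:=\sum\lambda_ix_i\in R_1$ is the universal section of $\Ell$ on $W\times X=\operatorname{Proj}R$. Its non-vanishing locus
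\[
\cU:=\{(\lambda,p)\in W\times X\mid\lambda(p)\neq0\}
\]
is affine, with coordinate ring $A:=\bigcup_mf^{-m}R_m$. Let $a\colon\cU\to W$ be the projection, and let $ev\colon\cU\to L^*$ be the map $(\lambda,p)\mapsto\lambda(p)$.

Let $Re^{-f}$ and $Af^{-b}$ be the free modules over $R$ and $A$ on the symbols $e^{-f}$ and $f^{-b}$. Every degree-preserving derivation $\theta$ of $R$ acts on both, by the Leibniz rule and
\[
\theta(e^{-f})=-\theta(f)\,e^{-f},\qquad\theta(f^{-b})=-b\,\frac{\theta(f)}{f}\,f^{-b}.
\]
Taking $\theta=\partial_{\lambda_i}$ makes both into $\cD_W$-modules. The derivations $Z(\xi):=Z_V(\xi)$ involve only the variables $x_i$, so they act $\cD_W$-linearly.

\begin{lem}\label{lem:gamma}
For $b\notin\Z_{\leq0}$ there is an isomorphism of $\cD_W$-modules
\[
\tau\cong Af^{-b}\Big/\sum_{\xi\in\fg}Z(\xi)\big(Af^{-b}\big).
\]
\end{lem}

\begin{proof}
The map $\cD_V\to\C[x,\lambda]e^{-f}$, $Q\mapsto Q^\top(e^{-f})$, sends $\partial_x^\gamma x^\alpha$ to $x^\alpha\lambda^\gamma e^{-f}$, so it is bijective. It turns left multiplication by $\partial_{x_i}$ and $-x_i$ into the action of $\lambda_i$ and $\partial_{\lambda_i}$. It turns right multiplication by an operator into the action of its transpose. By \eqref{eq:transpose},
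\begin{equation}\label{eq:exp}
\tau\cong Re^{-f}\Big/\Big((E+b)\big(Re^{-f}\big)+\sum_{\xi\in\fg}Z(\xi)\big(Re^{-f}\big)\Big).
\end{equation}

Put $(b)_m:=b(b+1)\cdots(b+m-1)$, which is non-zero. Guided by Euler's integral for the Gamma function, define a $\C[\lambda]$-linear surjection
\[
\Phi\colon Re^{-f}\longrightarrow Af^{-b},\qquad re^{-f}\longmapsto(b)_m\,r\,f^{-m-b}\quad\text{for }r\in R_m .
\]
It commutes with every degree-preserving derivation $\theta$, because
\[
\Phi\big(\theta(re^{-f})\big)=(b)_m\,\theta(r)f^{-m-b}-(b)_{m+1}\,r\,\theta(f)f^{-m-1-b}=(b)_m\,\theta\big(rf^{-m-b}\big).
\]
Since $E+b$ annihilates $Af^{-b}$, the kernel of $\Phi$ contains $(E+b)(Re^{-f})$. Conversely, for $r\in R_m$ we have
\[
(E+b)(re^{-f})=\big((m+b)r-fr\big)e^{-f},\qquad m+b\neq0 .
\]
Modulo the image of $E+b$ we can therefore raise degrees, and every element is congruent to some $re^{-f}$ with $r$ homogeneous. Such an element lies in $\ker\Phi$ only if $r=0$. Hence $\ker\Phi=(E+b)(Re^{-f})$, and the claim follows from \eqref{eq:exp}.
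\end{proof}

\begin{prop}\label{prop:GM}
Let $b\notin\Z_{\leq0}$ be admissible, and put $\cE:=ev^+\cO^b_{L^*}$. Then $\tau\cong H^0a_+\cE$.
\end{prop}

\begin{proof}
Trivialize $\omega_W$ by a constant volume form. Since $ev^*\mathbf v=f$, the module $\cE$ is $\omega_\cU^{-1}$ with the connection that makes $f^\ell$ horizontal. Let $\theta$ be one of the derivations $\partial_{\lambda_i}$ or $Z(\xi)$ with $\xi\in\fg$, regarded as a vector field on $\cU$. The isomorphism \eqref{eq:adm} is equivariant, so $\Lie_\theta(f^\ell)=\ell f^{\ell-1}\theta(f)$. Lemma~\ref{lem:right} now identifies the right module $M:=\omega_\cU\otimes\cE$ with $Af^{-b}$, in such a way that $\mu\cdot\theta=-\theta(\mu)$ for $\mu\in M$.

The transfer module of $a$ is $\cD_\cU/\cD_\cU\Theta_{\cU/W}$. As $\cU$ and $W$ are affine, the right module corresponding to $H^0a_+\cE$ is $M/M\Theta_{\cU/W}$. The fields $Z(\xi)$ with $\xi\in\fg$ generate the $A$-module $\Theta_{\cU/W}$, because $G$ acts transitively on $X$ and $\cU$ is affine. Thus $M\Theta_{\cU/W}=\sum_{\xi\in\fg}M\cdot Z(\xi)$. Passing back to left $\cD_W$-modules gives the quotient in Lemma~\ref{lem:gamma}.
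\end{proof}

\section{Non-vanishing criterion}\label{sec:nonvan}

We next compute $\hat\tau$ away from the origin. Write $\iota=j\circ i'$, where $i'\colon Y\hookrightarrow V\setminus\{0\}$ is closed and $j\colon V\setminus\{0\}\hookrightarrow V$ is open.

\begin{prop}\label{prop:restrict}
If $b$ is admissible, then $j^+\hat\tau\cong i'_+\cO^b_{L^*}$. Otherwise $j^+\hat\tau=0$.
\end{prop}

\begin{proof}
Consider the right $\cD_Y$-module
\[
\cN:=\cD_Y\Big/\sum_{\xi\in\fg'}\big(Z_Y(\xi)-\beta(\xi)\big)\cD_Y ,
\]
and let $\nu$ be the class of $1$. The transfer module of $i'$ is $\cD_{V\setminus\{0\}}/I\cD_{V\setminus\{0\}}$, on which $Z_Y(\xi)$ acts as left multiplication by $Z_V(\xi)$. By \eqref{eq:transpose}, $i'_+\cN$ is the right module corresponding to $j^+\hat\tau$.

The subsheaf $\nu\cO_Y$ is stable under the fields $Z_Y(\xi)$. These generate the tangent sheaf, since $G'$ acts transitively on $Y$. Hence $\cN=\nu\cO_Y$. By (D1), either $\cN=0$ or $\cN$ is free over $\cO_Y$ with basis $\nu$.

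\emph{Suppose that $\cN\neq0$.} Fix $y\in Y$, lying over $p\in X$. Let $\eta\in\fg'$ be in the Lie algebra of the stabilizer of $y$. In local coordinates at $y$ we have
\[
Z_Y(\eta)=\sum_ic_i\partial_i=\sum_i\partial_i\circ c_i-\sum_i\partial_i(c_i),
\]
where $c_i(y)=0$ and $-\sum_i\partial_i(c_i)(y)=\trace(\eta\mid T_yY)$. Reducing the relation $\nu Z_Y(\eta)=\beta(\eta)\nu$ modulo $\cN\mathfrak m_y$ therefore gives
\begin{equation}\label{eq:trace}
\beta(\eta)=\trace(\eta\mid T_yY).
\end{equation}

The stabilizer $P\subseteq G$ of $p$ is parabolic, hence connected. An equivariant line bundle on $X=G/P$ is determined by the character of $P$ on its fibre at $p$. Let $\chi$ and $\kappa$ be the characters belonging to $\Ell$ and $\omega_X^{-1}$. For $g\in P$, the element $(\chi(g),g)\in G'$ fixes the line $\C y=L_p^\vee$ pointwise. Since $T_yY/\C y\cong T_pX$, its determinant on $T_yY$ is $\kappa(g)$. Thus \eqref{eq:trace} says that
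\[
b\,d\chi=d\kappa .
\]
We have $\chi\neq1$, because $\Ell$ is ample and $n\geq1$. Evaluating on a cocharacter of $P$ on which $\chi$ is non-trivial shows that $b$ is a rational number $\ell/k$. Since $P$ is connected, $\chi^\ell=\kappa^k$. This is \eqref{eq:adm}, so $b$ is admissible.

\emph{Suppose that $b=\ell/k$ is admissible.} Contraction with $E$ gives a $G'$-equivariant isomorphism $\omega_Y\cong\pi^*\omega_X$. So $\cO^b_{L^*}$ is $\omega_Y^{-1}$ with the connection that makes $\sigma=\mathbf v^\ell$ horizontal. The section $\sigma$ is $G$-invariant. It is homogeneous of degree $-\ell$, because $\mathbf v(ty)=t^{-1}\mathbf v(y)$ for $y\in Y\subset V$ and $t\in\C^*$. Hence $\Lie_{Z_Y(\xi)}\sigma=k\beta(\xi)\sigma$ for all $\xi\in\fg'$.

By Lemma~\ref{lem:right}, the section $1$ of $\omega_Y\otimes\cO^b_{L^*}=\cO_Y$ satisfies $1\cdot Z_Y(\xi)=\beta(\xi)$. Thus $\nu\mapsto1$ defines a $\cD_Y$-linear map $\cN\to\omega_Y\otimes\cO^b_{L^*}$. It is bijective because $\cN=\nu\cO_Y$.
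\end{proof}

\section{Structure of tautological systems}

It remains to extend Proposition~\ref{prop:restrict} across the origin and to combine the results.

\subsection{Colocalization at the origin}\label{sec:coloc}

The module $\hat\tau$ is holonomic. Indeed, it is coherent, $j^+\hat\tau$ is holonomic by Proposition~\ref{prop:restrict}, and the cotangent space at $0$ has dimension $N$.

\begin{prop}\label{prop:coloc}
For $b\notin\Z_{\leq0}$, the adjunction morphism $\varphi\colon M:=H^0j_\dag j^+\hat\tau\to\hat\tau$ is an isomorphism.
\end{prop}

\begin{proof}
Put $\vartheta:=\sum\partial_{x_i}x_i=E+N$, and write $M_c$ and $\hat\tau_c$ for the kernels of $\vartheta-c$. The module $\cD_V/\sum_i\cD_Vx_i$ has the basis $(\partial_x^\gamma)_\gamma$, and $\vartheta$ multiplies $\partial_x^\gamma$ by $-|\gamma|$. So by (D2), for $c\notin\Z_{\leq0}$ the operator $\vartheta-c$ is bijective on every module supported at $0$. This applies to the kernel and the cokernel of $\varphi$. The snake lemma gives
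\begin{equation}\label{eq:eigen}
\varphi\colon M_{b+d}\xrightarrow{\ \cong\ }\hat\tau_{b+d}\qquad\text{for all }d\in\Z_{\geq0}.
\end{equation}

For $\xi=\e$, the operator in Definition~\ref{def:tau} is $b-\vartheta$. Hence the generator $1$ lies in $\hat\tau_b$. Let $\mu\in M_b$ be its preimage. The left ideal defining $\hat\tau$ is generated by operators $Q$ with $[\vartheta,Q]=d\cdot Q$ for some $d\in\Z_{\geq0}$: the homogeneous elements of $I$, and the first-order operators, for which $d=0$. For each such $Q$, the element $Q\mu$ lies in $M_{b+d}$ and maps to $Q\cdot1=0$. By \eqref{eq:eigen}, $Q\mu=0$.

Thus $1\mapsto\mu$ defines a $\cD_V$-linear section of $\varphi$. It follows that $\varphi$ is surjective and that $\ker\varphi$ is a quotient of $M$. This quotient is supported at $0$, so it vanishes by (D3).
\end{proof}

\subsection{Hodge module structure and holonomic rank}\label{sec:final}

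\begin{proof}[Proof of Theorem~\ref{thm:main}, except for the ranks]
By Propositions~\ref{prop:restrict} and~\ref{prop:coloc}, $\hat\tau=0$ unless $b$ is admissible. For admissible $b$, they give the first of the isomorphisms
\[
\hat\tau\cong H^0\iota_\dag\cO^b_{L^*}\neq0,\qquad\tau\cong H^0a_+\cE ,
\]
and Proposition~\ref{prop:GM} gives the second.

Both $\iota$ and $a$ have the form required in Lemma~\ref{lem:hodge}. The map $\iota$ is the restriction of the projective morphism $L^\vee\subseteq V\times X\to V$ to the complement of the zero section. The map $a$ is the restriction of $W\times X\to W$ to the complement of the kernel of the surjective bundle map $W\times X\to L$. The monodromies of $\cO^b_{L^*}$ and $\cE$ around these two smooth divisors are $\exp(-2\pi\sqrt{-1}\,b)$ and $\exp(2\pi\sqrt{-1}\,b)$.

If $b\in\Z_{>0}$, both connections are trivial. The isomorphism in point 2 follows, and Lemma~\ref{lem:hodge}.2 gives the weights.

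If $b\notin\Z$, Lemma~\ref{lem:hodge}.1 shows that $\tau$ underlies a pure complex Hodge module of weight $n+N$, and that
\begin{equation}\label{eq:clean}
\iota_\dag\cO^b_{L^*}\cong\iota_+\cO^b_{L^*},\qquad a_\dag\cE\cong a_+\cE .
\end{equation}
By (D3), the first two complexes are concentrated in degree $0$. They are therefore isomorphic to $\hat\tau$, which proves 1(a). Again by (D3), $\hat\tau$ has no non-zero submodule or quotient supported at $0$. Its restriction $i'_+\cO^b_{L^*}$ is simple by (D2). Hence $\hat\tau$ is simple, and so is $\tau$. Since $\tau$ is regular, (D3) and the Riemann--Hilbert correspondence show that its monodromy representation has no proper non-zero subrepresentation. This proves 1(b).
\end{proof}

The following corollary completes the proof of Theorem~\ref{thm:main}.\footnote{The corresponding statement \cite[Corollary 6.16]{GRSSW} is written with the exponent $-b$. The local systems $\underline\C^{b}_\lambda$ and $\underline\C^{-b}_\lambda$ are complex conjugate, so all dimensions agree.} Write $i_\lambda\colon\{\lambda\}\hookrightarrow W$ for the inclusion of a point.

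\begin{cor}\label{cor:rank}
Let $b\notin\Z_{\leq0}$ be admissible, and let $\lambda\in W$.
\begin{enumerate}
\item We have $H^0i_\lambda^+\tau\cong H^n(U_\lambda,\underline\C^b_\lambda)$.
\item If $b\notin\Z$, then $\tau\cong a_+\cE\cong a_\dag\cE$, and for all $m\in\Z$
\[
H^mi_\lambda^+\tau\cong H^{n+m}(U_\lambda,\underline\C^b_\lambda),\qquad
H^mi_\lambda^\dag\tau\cong H_c^{n+m}(U_\lambda,\underline\C^b_\lambda).
\]
\item If $\lambda$ lies outside the singular locus of $\tau$, the holonomic rank of $\tau$ is $\dim H^n(U_\lambda,\underline\C^b_\lambda)$. For $b\notin\Z$ it also equals $\dim H^n_c(U_\lambda,\underline\C^b_\lambda)$.
\end{enumerate}
\end{cor}

\begin{proof}
The algebraic de Rham cohomology of a regular connection is the cohomology of its local system \cite[Th\'eor\`eme II.6.2]{Del}. Base change therefore gives the first of the isomorphisms
\[
H^mi_\lambda^+a_+\cE\cong H^{n+m}(U_\lambda,\underline\C^b_\lambda),\qquad
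H^mi_\lambda^\dag a_\dag\cE\cong H^{n+m}_c(U_\lambda,\underline\C^b_\lambda).
\]
The second follows by Poincar\'e duality from the first, applied to the dual of $\cE$. Since $a$ is affine, $a_+\cE$ has cohomology in degrees $\leq0$, and $a_\dag\cE$ in degrees $\geq0$.

Point 1 now follows from the right exactness of $i_\lambda^+$, and point 2 from \eqref{eq:clean}. Outside its singular locus, $\tau$ is a vector bundle whose rank is the holonomic rank. There both $i_\lambda^+\tau$ and $i_\lambda^\dag\tau$ are its fibre, which gives point 3.
\end{proof}

\begin{rmk}
As in \cite{GRSSW}, we deduced irreducibility in 1(b) from simplicity, which leaves open whether the representation could be zero. The following supplement shows that it is not.

Write $b=\ell/k$ in lowest terms, so that $k\geq2$. By \eqref{eq:adm} and B\'ezout's identity there is a line bundle $\mathscr M$ with $\mathscr M^{\otimes k}\cong\Ell$ and $\mathscr M^{\otimes\ell}\cong\omega_X^{-1}$. It is ample, hence very ample \cite[II.8.5]{Jan}. Its first jet bundle $J$, an extension of $\mathscr M$ by $\Omega^1_X\otimes\mathscr M$, is therefore globally generated. With $h:=c_1(\mathscr M)$, it follows that $\int_Xc_{n-m}(J)h^m\geq0$ for all $m$ \cite[Example 12.1.7]{Ful}.

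By Corollary~\ref{cor:rank}.2, the rank of $\tau$ is $(-1)^n$ times the Euler characteristic of a generic $U_\lambda$. By Gau\ss--Bonnet and adjunction, this number is
\[
\int_X\frac{c(\Omega_X^1)}{1-kh}=\int_Xc_n(\Omega^1_X\otimes\Ell)
=\int_X\frac{c(J)}{(1+h)(1-(k-1)h)}
=\sum_{m=0}^n\frac{(k-1)^{m+1}+(-1)^m}{k}\int_Xc_{n-m}(J)h^m .
\]
All summands are non-negative. The one with $m=n$ is positive unless $k=2$ and $n$ is odd. In that case $\ell$ is odd, so the summand with $m=n-1$, which equals $(n+1-\ell)\int_Xh^n$, is non-zero.
\end{rmk}

\end{document}
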